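\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\def\U{\mathbb{U}}
\def\G{\mathcal{G}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\kk{\mathbf{k}}
\def\GG{\boldsymbol{\Gamma}}
\def\bs{\boldsymbol{\sigma}}
\def\e{\mathbf{e}}
\def\rv{\mathrm{rv}}
\def\alg{\mathrm{alg}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\VDF{\mathrm{VDF}}

\begin{document}

\title{Valued Difference Fields of Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pal proved completeness and quantifier elimination relative to $RV$ for $\sigma$-henselian multiplicative valued difference fields of residue characteristic zero. Durhan and Onay removed the hypothesis of multiplicativity, and Dor and Hrushovski found the model companion of the contractive case in positive characteristic. We prove relative completeness, and relative quantifier elimination up to algebraically bounded quantifiers, in every characteristic and for every action of the automorphism on the value group, under Kaplansky-type hypotheses. It follows that multiplicative valued difference fields have a model companion in all characteristics. In particular, valued fields with an isometry have a decidable model companion in positive and in mixed characteristic.
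\end{abstract}

\maketitle

\section{Introduction}
A \textit{valued difference field} is a valued field $(K,v)$ together with a field automorphism $\sigma$ that maps the valuation ring onto itself. We write $\Gamma_K$ for the value group, $k_K$ for the residue field, and $RV_K=K^\times/(1+\mathfrak m_K)$ for the group of leading terms, where $\mathfrak m_K$ is the maximal ideal. Each of these inherits an automorphism, again written $\sigma$. Throughout, $p$ is the characteristic exponent of the residue field, so $p=1$ in residue characteristic zero.

The automorphism is \textit{isometric} if it acts trivially on $\Gamma_K$, and \textit{contractive} if $\sigma\gamma>n\gamma$ for all $\gamma>0$ and $n\in\N$. For $p=1$, these cases were treated in \cite{BMS}, \cite{AD} and in \cite{A} respectively. Both are instances of the \textit{multiplicative} case, where $\sigma$ acts on $\Gamma_K$ as a positive element $\rho$ of an ordered field. There Pal \cite{Pal} proved, for $p=1$, that $\sigma$-henselian fields are complete and eliminate quantifiers relative to $RV$. Durhan and Onay \cite{DO} obtained the same for any action on $\Gamma_K$. The later papers \cite{Ra} on endomorphisms and \cite{DGM} on amalgamation also prove their model-theoretic results for $p=1$.

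Less is known when $p>1$. In mixed characteristic, \cite{BMS} treats the Frobenius on the Witt vectors, and \cite{Ri} eliminates quantifiers relative to the higher leading term structures. In characteristic $p$, Dor and Hrushovski \cite{DHr} determined the model companion of the contractive case, and Dor and Halevi \cite{DHa} extended this to endomorphisms. The method of \cite{DHr} relies on contractivity to control wild ramification.

Here we restrict neither the characteristic nor the action on $\Gamma_K$. We extend the definition of $\sigma$-henselianity to all $p$ (Definition \ref{d:hens}). For $p>1$ it includes Kaplansky-type conditions. It holds in every maximal valued difference field with $p$-divisible value group such that all non-zero additive $\sigma$-polynomials are surjective on the residue field. We prove the following.
\begin{itemize}
\item $\sigma$-henselian fields satisfy the Ax--Kochen--Ershov principles relative to $RV$: for $\preccurlyeq$ and $\preccurlyeq_\exists$ in all characteristics, and for $\equiv$ in equal characteristic (Theorem \ref{t:ake}).
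\item Their field quantifiers can be eliminated, except for quantifiers over the roots of ordinary polynomials (Theorem \ref{t:qe}). The exception is unnecessary for $p=1$ and unavoidable in characteristic $p>1$ (Example \ref{ex:no}).
\item For each $\rho$, multiplicative valued difference fields of arbitrary characteristic have a model companion (Theorem \ref{t:mc}).
\end{itemize}
For $p=1$ this recovers the theorems relative to $RV$ of \cite{Pal} and \cite{DO}, and for infinite $\rho$ the model companion is that of \cite{DHr}. To our knowledge the other cases with $p>1$ are new, including the isometric one. We do not treat non-surjective endomorphisms, and our hypotheses exclude the Witt vectors.

The earlier proofs for $p=1$ go through the uniqueness of maximal immediate extensions. This fails in characteristic $p$, whatever the residue field \cite{DHr}. A root of a minimal $\sigma$-polynomial can still be found by Newton approximation, but $\sigma$ may then act in the wrong way on the wild algebraic extensions above that root. We therefore move the root. We regard such an extension as a finite cover of a polydisc. When the polydisc shrinks, the cover splits into components, and each splitting is governed by an isogeny of vector groups over the residue field. Choosing a component compatibly with $\sigma$ means solving a system of additive difference equations of full rank. Finitely many such corrections suffice.

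\section{Preliminaries}
Difference subfields are closed under $\sigma$ and $\sigma^{-1}$, and $E\langle a\rangle=E(\sigma^ja:j\in\Z)$. The structure $RV_K$ is the exact sequence
$$1\to k_K^\times\to RV_K\to\Gamma_K\to 0$$
with the addition of $k_K$, the order of $\Gamma_K$ and the action of $\sigma^{\pm1}$. Our language has these sorts, the difference field sort, and the quotient map $\rv$, with $\rv(0)=\infty$.

For a polynomial $P(X_0,\dots,X_n)$, define $P_{(I)}$ for $I\in\N^{n+1}$ by $P(X+Y)=\sum_IP_{(I)}(X)Y^I$. Then $(P_{(I)})_{(J)}=\binom{I+J}{I}P_{(I+J)}$. The unit multi-indices are $\e_0,\dots,\e_n$. We put $\bs(a)=(a,\sigma a,\dots,\sigma^na)$, for field elements and for values, and we abbreviate $P(\bs(a))$ to $P(a)$. The \textit{order} of $P$ is the largest $d$ such that $X_d$ occurs in it. Its \textit{complexity} is $(d,\deg_{X_d}P,\deg P)$, ordered lexicographically, with constants lowest. For a tuple $r$ of values, $D(x,r)$ is the polydisc $\{x':v(x'_j-x_j)\ge r_j\text{ for all }j\}$. Tuples of values are compared coordinatewise.

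We work in a large saturated model $\U$ of the theory ACVF of algebraically closed non-trivially valued fields, with residue field $\kk$ and value group $\GG$. As in \cite{Pal}, we assume that saturated models exist, which is harmless by the usual absoluteness argument. \textit{Small} means of cardinality less than $|\U|$. Types, definable sets and automorphisms of $\U$ always refer to the pure valued field, and type-definable means type-definable over a small set. For a small subfield $E$, let
$$\G_E=\Aut(\U/E\cup RV_\U).$$
An \textit{orbit} is a $\G_E$-orbit of a small tuple of field elements. Every automorphism of $\U$ that maps $E$ onto itself normalizes $\G_E$.

\begin{fact}\label{f:acvf}
\begin{enumerate}
\item ACVF eliminates quantifiers, with or without the leading term sorts. The structure $RV_\U$ is stably embedded. So are $\kk$ and $\GG$, which are a pure field and a pure ordered group \cite{HHM1}, \cite{HK}.
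\item Small tuples $w,w'$ are in the same orbit if and only if $\rv\,Q(w)=\rv\,Q(w')$ for all polynomials $Q$ over $E$. This follows from (1) and \cite[Appendix]{CH}. So the orbit of $w$ is the set of realizations of a complete type over $E\cup RV_{E(w)}$.
\item An interpretable set with a definable finite-to-one map to $\kk^n$ has a definable injection into some $\kk^m$ \cite[Lemma 2.6.2]{HHM1}.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorems 1.1 and 1.3]{Ku}}]\label{f:stab}
Let $L$ be a finitely generated extension of an algebraically closed valued field $N$, with
$\mathrm{trdeg}(L/N)=\mathrm{trdeg}(k_L/k_N)+\dim_\Q\Q\otimes(\Gamma_L/\Gamma_N)$. Then $L$ is defectless. If $t$ consists of lifts of a basis of $\Gamma_L/\Gamma_N$ and of a separating transcendence basis of $k_L/k_N$, then the extension of henselizations $L^h/N(t)^h$ is unramified.
\end{fact}

\begin{fact}[{\cite[Chapters 4 and 5]{Po}, \cite[Chapter VII]{Se}}]\label{f:grp}
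A type-definable group in $\kk$ is definable, and is definably isomorphic to an algebraic group. Let $p>1$ and let $\phi$ be the Frobenius. A connected commutative algebraic group of exponent $p$ is isomorphic to some $(\kk^n,+)$. The definable endomorphisms of $(\kk,+)$ form the twisted Laurent polynomial ring $\kk[\phi^{\pm1}]$.
\end{fact}

The \textit{ramification group} of $E$ consists of the valued field automorphisms of $E^\alg$ over $E$ that fix all leading terms. It is a pro-$p$ group, trivial if $p=1$, and it fixes every unramified extension of $E^h$. The group $\G_E$ acts on $E^\alg$ through it. We say that $E$ \textit{has no wild ramification} if its ramification group is trivial. This holds if $p=1$, if $E$ is trivially valued, or if $E$ is algebraically closed.

\section{Around the Newton--Hensel Lemma}
For a non-constant $P(X_0,\dots,X_n)$, a point $x$ and a tuple $r$ of values, consider the condition
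\begin{equation}\tag{$*$}
v(P_{(I)}(x))<v\big((P_{(I)})_{(J)}(x)\big)+J\cdot r\qquad\text{whenever } I,J\ne0\text{ and }P_{(I)}\ne0 .
\end{equation}
By Taylor expansion, $(*)$ implies that for $I\neq0$ the function $v(P_{(I)})$ has a constant value $\beta_I$ on $D(x,r)$, which is finite if $P_{(I)}\ne0$. Put
$$\lambda(r')=\min_{I\ne0}\,(\beta_I+I\cdot r').$$
The next observation goes back to Kaplansky \cite{Ka}.

\begin{lem}\label{l:add}
If $(*)$ holds and $r'\ge r$, then the minimum $\lambda(r')$ is attained only at indices of the form $p^l\e_j$.
\end{lem}
\begin{proof}
If $J\ne0$ is not of this form, there is $I$ with $0\neq I\le J$ and $I\ne J$ such that $\binom JI$ has value $0$. If $P_{(J)}\ne0$, then $P_{(I)}\ne0$, and $(*)$ gives $\beta_I+I\cdot r'<\beta_J+J\cdot r'$.
\end{proof}

Thus if $r=\bs(\gamma)$ and $\delta\ge\gamma$, then $\lambda(\bs(\delta))$ equals
$$\ell(\delta):=\min_{j,l}\,(\beta_{p^l\e_j}+p^l\sigma^j\delta).$$
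On a $p$-divisible value group containing the finite $\beta_I$, the function $\ell$ is a minimum of finitely many increasing bijections. So it is an increasing bijection.

\begin{defn}\label{d:hens}
Let $P$ be a non-constant polynomial over $K$, $a\in K$ and $\gamma\in\Gamma_K$. We say $(P,a,\gamma)$ is in \textit{$\sigma$-hensel configuration} if $(*)$ holds for $x=\bs(a)$ and $r=\bs(\gamma)$, and $v(P(a))\ge\lambda(\bs(\gamma))$. We call $K$ \textit{$\sigma$-henselian} if it satisfies the following first-order axiom schemes.

\smallskip\noindent
\textbf{Axiom 1.} $K$ is henselian, and its finite extensions have degree prime to $p$.

\noindent
\textbf{Axiom 2.} Every non-zero additive $\sigma$-polynomial $\sum\alpha_{jl}\,\sigma^j(u)^{p^l}$ over $k_K$ maps $k_K$ onto $k_K$.

\noindent
\textbf{Axiom 3.} If $(P,a,\gamma)$ is in $\sigma$-hensel configuration, then there is $b\in K$ with $P(b)=0$ and $v(b-a)\ge\gamma$.
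\end{defn}

\begin{rmk}\label{r:ax}
(1) Under Axiom 1, $K$ and $k_K$ are perfect and $\Gamma_K$ is $p$-divisible. If $K\subseteq\U$ is small, the fixed points of $\Aut(\U/K)$ in $\U$ and $\kk$ are then $K$ and $k_K$. A relatively algebraically closed subfield of $K$ also has only finite extensions of degree prime to $p$, so it has no wild ramification.

(2) For $p=1$ this is the notion of \cite{A}, \cite{Pal} and \cite{DO}. The binomial coefficients then have value $0$, and if $P(a)\ne0$ we may increase $\gamma$ until $v(P(a))=\ell(\gamma)$. So Axiom 3 is the definition used there. It implies Axiom 2 by the proof of \cite[Lemma 5.10]{Pal}. It also implies algebraic maximality, hence Axiom 1: the minimal polynomial of a pc-sequence of algebraic type gets a root in each of the corresponding balls, and one of its finitely many roots lies in all of them.
\end{rmk}

\begin{prop}\label{p:max}
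If $K$ is maximal as a valued field, $\Gamma_K$ is $p$-divisible and Axiom 2 holds, then $K$ is $\sigma$-henselian.
\end{prop}
\begin{proof}
A field on which all non-zero additive polynomials are surjective has only finite extensions of degree prime to $p$ \cite{Wh}. Since $K$ is henselian and defectless, Axiom 1 follows.

Let $(P,a,\gamma)$ be in $\sigma$-hensel configuration, and suppose that $P$ has no root in the ball $D(a,\gamma)$ of $K$. For $b$ in this ball we have $v(P(b))\ge\ell(\gamma)$. Put $\delta_b=\ell^{-1}(v(P(b)))\ge\gamma$ and $D_b=D(b,\delta_b)$. If $b'\in D_b$, then $\delta_{b'}\ge\delta_b$, so $D_{b'}\subseteq D_b$. By spherical completeness and Zorn's lemma, some $D_b$ is minimal. Choose $\epsilon$ of value $\delta_b$. By Lemma \ref{l:add}, $P(b+\epsilon u)/P(b)$ reduces to $1+A(\bar u)$ with $A$ additive and non-zero. Axiom 2 gives $b'\in D_b$ with $\delta_{b'}>\delta_b$, a contradiction.
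\end{proof}

We use balls in place of pc-sequences. This lets us treat immediate and non-immediate extensions together. Let $E\subseteq K$ be valued difference fields with $K\subseteq\U$ small, and extend $\sigma$ to an automorphism of $\U$. The \textit{cell} of $a\in K\setminus E$ over $E$ is
$$B=\{x\in\U:\rv(x-u)=\rv(a-u)\text{ for all }u\in E\}.$$
Let $\Omega=\{\gamma\in\GG:\gamma>v(a-u)\text{ for all }u\in E\}$. Then $B\cap E=\emptyset$, and $B=\bigcup_{\gamma\in\Omega}D(x,\gamma)$ for every $x\in B$. Put
$$B^{(m)}=B\times\sigma B\times\dots\times\sigma^mB,\qquad\Omega^{(m)}=\Omega\times\sigma\Omega\times\dots\times\sigma^m\Omega .$$

\begin{defn}
The cell $B$ has \textit{transcendental type} if no non-zero polynomial over $E$ has a zero in any $B^{(m)}$. Otherwise it has \textit{algebraic type}, and such a polynomial of least complexity is a \textit{minimal polynomial} of $B$. We call $a$ \textit{good} over $E$ if $B$ has transcendental type, or if $P(a)=0$ for a minimal polynomial $P$ of $B$.
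\end{defn}

Since $\sigma^jB$ is the cell of $\sigma^ja$, quantifier elimination shows that these notions depend only on the valued field $E\langle a\rangle$ and the sequence $(\sigma^ja)_j$.

\begin{lem}\label{l:cell}
If $B$ has transcendental type, then each $B^{(m)}$ is an orbit. If $B$ has a minimal polynomial $P$ of order $n$, let $Z$ be the zero set of $P$ in $B^{(n)}$. Then:
\begin{enumerate}
\item $B^{(n-1)}$ and $Z$ are orbits, and the projection $Z\to B^{(n-1)}$ has finite fibres;
\item $(*)$ holds for all $x\in B^{(n)}$ and $r\in\Omega^{(n)}$;
\item if $K$ is $\sigma$-henselian, $x\in B\cap K$, $\gamma\in\Omega$, and $Z$ meets $D(\bs(x),\bs(\gamma))$, then $P(b)=0$ for some $b\in K$ with $v(b-x)\ge\gamma$.
\end{enumerate}
In particular, if $K$ is $\sigma$-henselian, then $B\cap K$ contains a good element.
\end{lem}
\begin{proof}
Suppose that $Q$ has no zero in $B^{(m)}$. On a line parallel to a coordinate axis, $Q$ splits into linear factors whose roots lie outside the relevant ball. So $\rv\,Q$ is constant on $B^{(m)}$. By Fact \ref{f:acvf}(2), this proves the first assertion, and also that $B^{(n-1)}$ is an orbit.

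The leading coefficient $H$ of $P$ in $X_n$ has no zero in $B^{(n-1)}$, so the fibres in (1) are finite. Any $Q\in E[X_0,\dots,X_n]$ satisfies $H^mQ\equiv Q'$ modulo $P$ for some $m$ and some $Q'$ of lower complexity than $P$. So $\rv\,Q$ is constant on $Z$, and $Z$ is an orbit.

If $I\ne0$ and $Q=P_{(I)}\ne0$, then $Q$ has lower complexity than $P$. Hence
$$\min_{J\ne0}\big(v(Q_{(J)}(x))+J\cdot r\big)=\min_{x'\in D(x,r)}v\big(Q(x')-Q(x)\big)>v(Q(x)),$$
which is (2).

In (3), Taylor expansion gives $v(P(x))\ge\ell(\gamma)$. If $P(x)\ne0$, then $\delta=\ell^{-1}(v(P(x)))$ lies in $\Gamma_K$ and $\delta\ge\gamma$. Apply Axiom 3 to $(P,x,\delta)$. Finally, the hypothesis of (3) holds for $x=a$ and some $\gamma\in\Omega$, since $Z\neq\emptyset$.
\end{proof}

\section{Finite Covers of Polydiscs}
No difference operator occurs in this section. We assume $p>1$, fix a small $E\subseteq\U$ with no wild ramification, and write $\G=\G_E=\G_{E^\alg}$. The stabilizer of a set $Y$ in $\G$ is written $\G[Y]$.

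\begin{lem}\label{l:orbit}
Suppose that the orbit of a finite tuple $w$ is partitioned into finitely many non-empty type-definable sets which are permuted by $\G$. Then there is only one of them.
\end{lem}
\begin{proof}
We may assume $E=E^\alg$. The pieces are relatively definable by compactness. We use induction on $\mathrm{trdeg}(E(w)/E)$, the case $0$ being trivial.

Choose an algebraically closed $E_1\subseteq E(w)^\alg$ of transcendence degree $1$ over $E$. By the induction hypothesis over $E_1$, the piece containing $gw$ depends only on $g|_{E_1}$, for $g\in\G$. We obtain a partition of the same kind of the orbit of an enumeration of $E_1$. By compactness it involves only finitely many coordinates. So we may assume $\mathrm{trdeg}(E(w)/E)=1$.

It is enough to find a $\G$-invariant type over $\U$ that concentrates on the orbit, since the piece carrying this type is then $\G$-stable. If $E(w)/E$ is immediate, the orbit is a complete type over the model $E$, and we take a coheir. Otherwise Fact \ref{f:stab} gives $t\in E(w)$ with $\rv(t)\notin RV_E$ such that $E(w)^h/E(t)^h$ is unramified. An element of $\G$ that fixes $t$ then fixes $w$. So the rational function $t$ maps the orbit of $w$ bijectively onto the orbit of $t$. The latter is the open ball $\rv^{-1}(\rv(t))$, and we take the generic type of that ball.
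\end{proof}

\begin{defn}
A \textit{cover} is the orbit $W$ of a finite tuple $w=(x,y)$, with a distinguished subtuple $x=x(w)$ of length $n\ge1$ that is a transcendence basis of $E(w)/E$. The orbit of $x$ is the \textit{base} of $W$. A tuple $r\in\GG^n$ is \textit{admissible} if the base contains $D(x,r)$ for one, equivalently for each, of its points $x$. For such a polydisc $D$, we write $W_D$ for the part of $W$ above $D$.
\end{defn}

Fix a cover $W$ and put $A=E\cup RV_{E(w)}$. The fibres of $W$ over its base have the same finite size $d$, and they are defined by a single formula $\vartheta(x,y)$ over $A$. So each $W_D$ is definable. The set of admissible $r$ is type-definable and closed upwards.

The orbit $W$ lies in the locus $V$ of $w$ over $E^\alg$, which is absolutely irreducible. Every non-zero element of the coordinate ring $\U[V]$ divides a non-zero polynomial in $x$. This gives the following, which also holds over any algebraically closed field between $E$ and $\U$.
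\begin{itemize}
\item[$(\dagger)$] If two $\GG$-valued valuations on $\U[V]$ agree on $\U[x]$ and satisfy $v_1\le v_2$, then they are equal.
\end{itemize}

The \textit{Gauss type} of $D=D(x_0,r)$ is the type over $\U$ given by
$$v\Big(\sum_I c_I(x-x_0)^I\Big)=\min_I\,(v(c_I)+I\cdot r).$$
It is definable, uniformly in $x_0$ and $r$. A \textit{generic type} of $W_D$ is a complete type over $\U$ that concentrates on $W_D$ and extends the Gauss type. There are at most $d$ of them. Each generic type $\xi$ gives a $\GG$-valued valuation $v_\xi$ on $\U[V]$. The \textit{component} belonging to $\xi$ is
$$C_\xi=\{w\in W_D: v(h(w))\ge v_\xi(h)\text{ for all }h\in\U[V]\}.$$
The first half of the next proof is a case of the maximum principle for stably dominated types \cite{HHM2}.

\begin{lem}\label{l:comp}
The components are definable and partition $W_D$. The type $\xi$ concentrates on $C_\xi$, and $C_\xi$ projects onto $D$.
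\end{lem}
\begin{proof}
Choose a small maximal model $N\prec\U$ that contains $E$, a point of $W_D$ and elements of values $r_j$, and over which the generic types are distinct. On $N(V)$ the valuation $v_\xi$ has value group $\Gamma_N$. Since $N$ is maximal, every finite-dimensional $N$-subspace of $N[V]$ has a basis $(h_i)$ with $v_\xi(h_i)=0$ and with residues linearly independent over $k_N$. The residue field of $N(V)$ is algebraic over that of $N(x)$. So it is free from $\kk$ over the algebraically closed field $k_N$, hence linearly disjoint from $\kk$ over $k_N$. Therefore
$$v_\xi\Big(\sum c_ih_i\Big)=\min v(c_i)\qquad\text{for all }c_i\in\U .$$
It follows that $C_\xi$ is already defined by the inequalities with $h\in N[V]$. Thus $C_\xi$ is type-definable over $N$ and contains the realizations of $\xi|N$. By $(\dagger)$, these realizations lie in no other component.

The group $\G[D]$ is transitive on $W_D$ and permutes the generic types. So every point of $W_D$ lies in $C_\xi$ for exactly one $\xi$. By compactness $C_\xi$ is definable over $N$, and so it belongs to $\xi$. A realization of the Gauss type over $N$ lies below every component. By transitivity, so does every point of $D$.
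\end{proof}

For admissible $r$, write $w\sim_rw'$ if $w$ and $w'$ lie in the same component above a polydisc of radius $r$. This is a $\G$-invariant equivalence relation on $W$.

\begin{lem}\label{l:conn}
Let $C$ be a component. A partition of $C$ into finitely many definable sets which are permuted by $\G[C]$ is trivial. In particular, if $r'\ge r$ then $\sim_{r'}$ refines $\sim_r$.
\end{lem}
\begin{proof}
The group $\G[C]$ is transitive on $C$. It fixes the unique generic type that concentrates on $C$, and so it fixes the piece that carries this type.
\end{proof}

Definability results of the next kind appear in \cite{HL} and \cite{Du}. In our homogeneous situation there is a short direct proof.

\begin{lem}\label{l:def}
\begin{enumerate}
\item A single formula in $w,w',r$ defines $w\sim_rw'$, for $w,w'\in W$ and admissible $r$.
\item Let $r(s)$ be $r$ with its $i$-th coordinate replaced by $s$. Suppose that $s_0<r_i$, that $r(s_0)$ is admissible, and that $w\sim_{r(s)}w'$ for all $s\in[s_0,r_i)$. Then $w\sim_rw'$.
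\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\U$ has characteristic $p$, raising $y$ to a $p$-th power does not change the components. So we may assume that $y$ is separable over $E^\alg(x)$. Fix $w_0=(x_0,y_0)\in W$, and let $\nu(r)$ be the number of components above $D(x_0,r)$. The generic types above this polydisc are conjugate, so they have a common residue degree $m(r)$ over the Gauss valuation. By Fact \ref{f:stab}, $m(r)=[\U(x,y)^h:\U(x)^h]$. This is the number of realizations of a given generic type above a given realization of the Gauss type. Hence $\nu(r)m(r)=d$.

Fix an admissible $r_0$. We first find a formula true of $r_0$ which, for admissible $r$, implies $m(r)\ge m(r_0)$. Choose $\epsilon$ with $v(\epsilon)=r_0$, and let $\bar x$ be the residue of $(x-x_0)/\epsilon$. Choose a tuple $h$ of rational functions whose residues at a generic type generate its residue field over $\kk(\bar x)$. Choose generators $q$ for the ideal of $(\bar x,\bar h)$ over $\kk$. Our formula says that there are $\epsilon$ of value $r$, and $h,q$ with the same degree bounds, such that:
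\begin{itemize}
\item $q$ generates a prime ideal whose variety is dominant and generically finite of degree $m(r_0)$ over the $\bar x$-space;
\item the Gauss type of $D(x_0,r)$ contains the statement ``for some $y$ with $\vartheta(x,y)$, the tuple $h(x,y)$ is defined and integral, and $q(\bar x,\bar h)=0$''.
\end{itemize}
The first condition is constructible in the coefficients of $q$. The second is first order by the definability of the Gauss type. Together they make $(\bar x,\bar h)$ a generic point of the variety at some generic type. So $m(r)\ge m(r_0)$, that is, $\nu(r)\le\nu(r_0)$.

The $\sim_{r_0}$-class of $w_0$ is definable and invariant over $Ar_0w_0$. By homogeneity, some formula $\chi(w,w',r_0)$, with $\chi$ over $A$, defines $\sim_{r_0}$ on $W$. Add to our formula the requirement that $\chi(\cdot,\cdot,r)$ is an equivalence relation with exactly $\nu(r_0)$ classes above $D(x_0,r)$. This relation is $\G$-invariant, so its classes are unions of components by Lemma \ref{l:conn}. As $\nu(r)\le\nu(r_0)$, they are the components. By homogeneity the same holds above every polydisc of radius $r$ in the base. Finitely many of our formulas cover all admissible $r$, by compactness, and (1) follows.

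(2) For $s\in[s_0,r_i]$, let $v_s$ be the valuation belonging to the $\sim_{r(s)}$-class of $w$. Then $v_s(h)$ is the minimum of $v(h)$ on that class. So it is a definable non-decreasing function of $s$. By o-minimality of $\GG$, the supremum $v^*(h)=\sup_{s<r_i}v_s(h)$ exists. This defines a valuation $v^*\le v_{r_i}$, and the two agree on $\U[x]$. By $(\dagger)$ they are equal. Since $v(h(w'))\ge v_s(h)$ for all $s<r_i$, we get $v(h(w'))\ge v_{r_i}(h)$ for all $h$.
\end{proof}

\begin{lem}\label{l:ends}
Suppose that the admissible radii are directed downwards, and that any two points of the base lie in a common polydisc of admissible radius. Let $w\ne w'$ in $W$. Then $w\sim_rw'$ for some admissible $r$, but not for all of them.
\end{lem}
\begin{proof}
The union of the relations $\sim_r$ is a $\G$-invariant equivalence relation. It is type-definable by Lemma \ref{l:def}. Each of its classes meets a fixed fibre, so there are at most $d$ classes. By Lemma \ref{l:orbit} there is only one.

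Choose a coordinate $j$ with $\delta=v(w_j-w_j')<\infty$. By continuity of roots, for large $r$ the $j$-th coordinates of the points above $D(x(w),r)$ lie in finitely many open balls of radius $\delta$. Then $w\not\sim_rw'$ by Lemma \ref{l:conn}.
\end{proof}

For $s\in\GG$, let $\kk_s=\{u\in\U:v(u)\ge s\}/\{u\in\U:v(u)>s\}$. This is a line over $\kk$ whose non-zero points lie in $RV_\U$. Let $J$ be a non-empty set of coordinates of $x$. Write $w\sim_{r,J}w'$ if $w\sim_{r'}w'$ for some $r'\ge r$ with $r'_j>r_j$ for all $j\in J$. For a $\sim_r$-class $C$, let $\bar C=C/{\sim_{r,J}}$, and let $T$ be the group of permutations of $\bar C$ induced by $\G[C]$. The definability of $T$ below is the usual binding group argument.

\begin{lem}\label{l:group}
The group $T$ and its action on $\bar C$ are definable. The action is simply transitive, and $T$ is definably isomorphic to $(\kk^{|J|},+)$. The rule $g\mapsto(x_j(gw)-x_j(w))_{j\in J}$ does not depend on $w\in C$, and it induces a definable surjective homomorphism $\pi:T\to\prod_{j\in J}\kk_{r_j}$ with finite kernel.
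\end{lem}
\begin{proof}
Since $g$ fixes $\rv(x_j(w)-x_j(w'))$, the rule does not depend on $w$, and so it is a homomorphism. The set $\bar C$ is interpretable by Lemma \ref{l:def}. Fix $w_0\in C$ and consider the map
$$\bar C\to\prod_{j\in J}\kk_{r_j},\qquad \bar w\mapsto(x_j(w)-x_j(w_0))_{j\in J}.$$
It is onto by Lemma \ref{l:comp}, and hence so is $\pi$. Its fibres have at most $d$ elements, because finitely many points with the same image lie above one polydisc of a radius $r'$ as in the definition of $\sim_{r,J}$.

By Fact \ref{f:acvf}(3) there is an injection $h_c:\bar C\to\kk^m$, definable from a tuple $c$ of field elements. Each $g\in\G[C]$ fixes $\kk$, so it acts on $\bar C$ as $h_{gc}^{-1}\circ h_c$. The set $\G[C]c$ consists of those $c'$ such that $(w,c')$ is in the orbit of $(w_0,c)$ for some $w\in C$. So it is type-definable. Via $h_c$ and the stable embeddedness of $\kk$, the group $T$ is therefore type-definable in $\kk$. By Fact \ref{f:grp} it is definable.

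The kernel of $\pi$ has finite orbits on $\bar C$. So its identity component acts trivially, and it is finite. Being normal, it is centralized by the identity component $T^0$ of $T$. By Lemma \ref{l:conn}, $T^0$ is transitive on $\bar C$. An element of $T$ with a fixed point lies in $\ker\pi$, so it commutes with $T^0$ and is trivial. Hence the action is simply transitive and $T=T^0$.

For each $t'$, the map $t\mapsto[t,t']$ is a definable homomorphism from the connected group $T$ to the finite central subgroup $\ker\pi$. So $T$ is commutative. In the same way $t\mapsto t^p$ is trivial. Now apply Fact \ref{f:grp}.
\end{proof}

These constructions are canonical. An automorphism of $\U$ that maps $E$ onto itself carries the objects attached to $(W,r,C)$ to those attached to the image of $(W,r,C)$. We say that an object is \textit{$K$-rational} if it is fixed by $\Aut(\U/K)$.

\begin{lem}\label{l:rat}
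Let $K\supseteq E$ be a small subfield of $\U$ satisfying Axiom 1, and suppose that the set $W$ is $K$-rational.
\begin{enumerate}
\item Let $Y$ be a $K$-rational class of a $\G$-invariant equivalence relation on $W$. If $Y$ has a point above $x'\in K^n$, then it has a $K$-point above $x'$.
\item Suppose that $r\in\Gamma_K^n$, that $C$ has a $K$-point, and that $J$ consists of all coordinates. Then there is a $K$-rational definable isomorphism $\kk^n\to T$.
\item If $w,w'\in W(K)$, $w\sim_rw'$ and $w\not\sim_{r,\{i\}}w'$, then $r_i\in\Gamma_K$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $Y'$ be the finite fibre of $Y$ above $x'$. The elements of $\G[Y]$ that fix $x'$ induce a transitive group $H_1$ on $Y'$. They act through the ramification group of $E(x')$, so $H_1$ is a $p$-group. The group $H_2$ induced on $Y'$ by $\Aut(\U/K)$ normalizes $H_1$ and has order prime to $p$. A point stabilizer in $H_1H_2$ has $p$-power index. By the Schur--Zassenhaus theorem it contains a conjugate of $H_2$. So $H_2$ has a fixed point.

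(2) Identify each $\kk_{r_j}$ with $\kk$ using an element of $K$. Put $S=\kk[\phi^{\pm1}]$ and $S_K=k_K[\phi^{\pm1}]$. Since $\ker\pi$ is finite, $\theta\mapsto\pi\theta$ identifies the definable homomorphisms $\kk\to T$ with a right $S$-submodule $H$ of $S^n$. As a right $\kk$-subspace, $H$ is invariant under $\Aut(\U/K)$, whose fixed field in $\kk$ is $k_K$. So $H$ is spanned by $H\cap S_K^n$.

As $S_K$ is a principal right ideal domain, $H\cap S_K^n$ is generated by $n$ elements. They give a $K$-rational homomorphism $\theta:\kk^n\to T$ through which every definable homomorphism $\kk\to T$ factors. Since $T\cong\kk^n$, the map $\theta$ has a definable homomorphic section. So $\ker\theta$ is a finite direct factor of the connected group $\kk^n$, and it is trivial.

(3) Let $C$ be the $\sim_r$-class of $w$, and take $J=\{i\}$. Let $t\in T$ be the non-trivial element that sends $\bar w$ to $\bar w'$. Choose a definable isomorphism $\theta:\kk\to T$, and write
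$$\pi\theta(u)=\sum_{l\le m}\alpha_lu^{p^l},\qquad\alpha_l\in\kk_{r_i},\ \alpha_m\ne0.$$
Put $\zeta=\alpha_m\,\theta^{-1}(t)^{p^m}$. The definable automorphisms of $(\kk,+)$ are the maps $u\mapsto\beta u^{p^l}$, so $\zeta$ does not depend on $\theta$. Hence $\zeta$ is an element of $RV_\U$, of value $r_i$, that is fixed by $\Aut(\U/Kr)$.

Suppose $r_i\notin\Gamma_K$. The group $\GG/\Gamma_K$ has no $p$-torsion and $\kk^\times$ is divisible. So there is a character $\eta:\GG/\Gamma_K\to\kk^\times$ with $\eta(r_i)\ne1$. The map $\zeta'\mapsto\eta(v\zeta')\zeta'$ is an automorphism of $RV_\U$ that fixes $RV_K$ and $\GG$. By quantifier elimination, $\zeta$ and $\eta(r_i)\zeta$ have the same type over $Kr$. This is a contradiction.
\end{proof}

\section{Extending by a Good Element}
We return to difference fields. Embeddings of leading term structures are required to commute with $\sigma$.

\begin{prop}\label{p:main}
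Let $K$ be $\sigma$-henselian, and let $E\subseteq K$ be a difference subfield with no wild ramification. Let $F\supseteq E$ be a valued difference field that is algebraic over $E$, or over $E\langle a\rangle$ for some $a\in F$ that is good over $E$. Suppose that $K$ is $(|F|+\aleph_0)^+$-saturated. Then every embedding $\psi:RV_F\to RV_K$ over $RV_E$ is induced by an embedding $F\to K$ of valued difference fields over $E$.
\end{prop}
\begin{proof}
Place $K$ in $\U$, extend its automorphism $\sigma$ to $\U$, and write $\G=\G_E$. Let $\mathcal X$ be the set of valued field embeddings $f:F\to\U$ over $E$ that induce $\psi$. They need not commute with $\sigma$. By Fact \ref{f:acvf}, $\mathcal X$ is non-empty and $\G$ acts transitively on it. It is stable under $\Aut(\U/K)$ and under conjugation by $\sigma^{\pm1}$.

If $F/E$ is algebraic, then $\mathcal X$ has one element, since $\G$ fixes $E^\alg$. That element maps into $K$ and commutes with $\sigma$. So assume that $F/E$ is not algebraic. By saturation it is enough to prove, for each finite tuple $c$ from $F$:
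\begin{equation}\label{e:goal}
\text{some }f\in\mathcal X\text{ maps }c\text{ into }K\text{ and satisfies }f(\sigma c)=\sigma f(c).
\end{equation}

\medskip\noindent\textbf{\underline{Step I: The correspondence.}}
Let
$$B=\{x\in\U:\rv(x-u)=\psi(\rv(a-u))\text{ for all }u\in E\}.$$
Among finitely many of these conditions, one with $v(a-u)$ maximal implies the others, and it has a solution in $K$. So $B\cap K\ne\emptyset$ by saturation. Thus $B$ is the cell of an element of $K$, and $f(\sigma^ja)\in\sigma^jB$ for $f\in\mathcal X$. Hence $B$ has the same type and the same minimal polynomials as the cell of $a$. Let $\Omega$ be its set of radii.

If $B$ has algebraic type, let $P$ be a minimal polynomial with $P(a)=0$, let $n\ge1$ be its order, and let $Z$ be as in Lemma \ref{l:cell}. Then $a,\dots,\sigma^{n-1}a$ is a transcendence basis of $F/E$.

If $B$ has transcendental type, note that \eqref{e:goal} for $c$ is equivalent to \eqref{e:goal} for $\sigma c$. So we may assume that $c$ is algebraic over $E(a,\dots,\sigma^{n-1}a)$ for some $n\ge1$. In this case put $P=0$ and $Z=B^{(n)}$.

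In both cases, enlarge $c$ so that it begins with $a,\dots,\sigma^{n-1}a$. Consider the $K$-rational orbits
$$W=\{f(c):f\in\mathcal X\},\qquad \sigma W=\{f(\sigma c):f\in\mathcal X\},\qquad\Phi=\{f(c,\sigma c):f\in\mathcal X\}.$$
For $z=f(c,\sigma c)\in\Phi$, write $z=(w,w')$ and $z_j=f(\sigma^ja)$ for $0\le j\le n$. The map $z\mapsto(z_0,\dots,z_n)$ sends $\Phi$ onto $Z$. We must find $z\in\Phi(K)$ with $w'=\sigma w$.

Suppose $p=1$. Ramification groups are then trivial. So $z$ is determined by $(z_0,\dots,z_n)$, and a point of $\sigma W$ is determined by its first $n$ coordinates. Lemma \ref{l:cell} gives $b\in B\cap K$ with $P(b)=0$. The point $z$ above $\bs(b)$ is $K$-rational and satisfies $w'=\sigma w$.

From now on $p>1$. We regard $W$ and $\sigma W$ as covers, with base coordinates $(z_0,\dots,z_{n-1})$ and $(z_1,\dots,z_n)$. Their bases are products of balls, so Lemma \ref{l:ends} applies to them. The orbit $\Phi$ is a cover of $B^{(n-1)}$ or of $B^{(n)}$, so $\Phi(K)\ne\emptyset$ by Lemma \ref{l:rat}(1). Suppose, for a contradiction, that $w'\ne\sigma w$ for all $z\in\Phi(K)$.

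\medskip\noindent\textbf{\underline{Step II: Measuring the error.}}
Let $z\in\Phi(K)$. We claim that
$$\Delta=\{\gamma\in\Omega:\sigma w\sim_{(\sigma\gamma,\dots,\sigma^n\gamma)}w'\}$$
has a largest element $\mu(z)$, and that $\mu(z)\in\Gamma_K$.

By Lemma \ref{l:ends}, $\Delta$ is a non-empty proper initial segment of $\Omega$. Let $\Sigma$ be the set of all values $r_j$, where $r$ is admissible, $\sigma w\sim_rw'$ and $\sigma w\not\sim_{r,\{j\}}w'$. This set is type-definable, and it lies in the small set $\Gamma_K$ by Lemma \ref{l:rat}(3). So it is finite. Put $\Sigma'=\bigcup_{j=1}^n\sigma^{-j}\Sigma$.

Let $\gamma\in\Delta$ and $\gamma'\in\Omega\setminus\Delta$. Raise the radii from $\sigma^j\gamma$ to $\sigma^j\gamma'$, one coordinate at a time. At some coordinate $j$ the relation between $\sigma w$ and $w'$ is lost. By Lemma \ref{l:def} and o-minimality, there is a last value $s\in[\sigma^j\gamma,\sigma^j\gamma')$ of that coordinate at which it holds. Then $s\in\Sigma$. So every such interval $[\gamma,\gamma')$ meets the finite set $\Sigma'$. Choose $\gamma'\in\Omega\setminus\Delta$ with no element of $(\Sigma'\cap\Omega)\setminus\Delta$ below it. We see that every $\gamma\in\Delta$ is at most some element of $\Sigma'\cap\Delta$. This proves the claim.

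\medskip\noindent\textbf{\underline{Step III: Coordinates on $\Phi$.}}
Let $r\in\Omega^{(n)}$. In the algebraic case, call $i$ \textit{dominant} for $r$ if the minimum $\lambda(r)$ for $P$ is attained at a multiple of $\e_i$. Such an $i$ exists by Lemmas \ref{l:add} and \ref{l:cell}. In the transcendental case, call $i=n+1$ dominant. A hat means that the $i$-th coordinate is omitted from a tuple indexed by $0,\dots,n$. So nothing is omitted in the transcendental case.

We claim that for dominant $i$, the orbit $\Phi$ is a cover with base coordinates $\hat z=(z_j)_{j\ne i}$, that $\hat r$ is admissible, and that
\begin{equation}\label{e:funct}
z\sim_{\hat r}z^*\quad\Longrightarrow\quad w\sim_{(r_0,\dots,r_{n-1})}w^*\ \text{ and }\ w'\sim_{(r_1,\dots,r_n)}w'^*.
\end{equation}

In the algebraic case, let $\lambda(r)=\beta_{m\e_i}+mr_i$. Let $u\in Z$, and let $x\in D(u,r)$ have $x_i=u_i$. The polynomial $P(x+Y\e_i)$ in $Y$ has constant term of value at least $\lambda(r)$, and its coefficient of $Y^m$ has value $\beta_{m\e_i}$. By its Newton polygon, it has a root of value at least $r_i$. So above every point of $D(\hat u,\hat r)$ there is a point of $Z\cap D(u,r)$. Thus the orbit of $\hat z$ contains a polydisc of radius $\hat r$. In particular the $n$ entries of $\hat z$ are algebraically independent over $E$, and they form a transcendence basis of $E(z)/E$.

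It also follows that for each $z^*$ above $D(\hat z,\hat r)$, one of the finitely many points $u\in Z$ above $\hat z$ satisfies $v(z_i^*-u_i)\ge r_i$. By Lemma \ref{l:conn}, the $\sim_{\hat r}$-class of $z$ lies above $D((z_0,\dots,z_n),r)$. In the transcendental case all of this is clear. In both cases, a further application of Lemma \ref{l:conn}, to the preimages of the components of $W$ and $\sigma W$, gives \eqref{e:funct}.

\medskip\noindent\textbf{\underline{Step IV: Reducing the error.}}
We show that for each $z\in\Phi(K)$ there is $z^*\in\Phi(K)$ with $\mu(z^*)>\mu(z)$.

Let $\gamma=\mu(z)$ and $r=\bs(\gamma)$, and let $i$ be dominant for $r$. Let $C,C_1,C_2$ be the components of $z,w,w'$ at the radii in \eqref{e:funct}. Then $\sigma w\in C_2$, so $\sigma C_1=C_2$. Form the quotients $\bar C,\bar C_1,\bar C_2$ and the groups $T,T_1,T_2$ of Lemma \ref{l:group}, each time with $J$ the set of all base coordinates. We write the groups additively.

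If all $r_j$ with $j\ne i$ are increased, then $i$ stays dominant after a small enough increase of $r_i$. So \eqref{e:funct} gives definable maps $\bar C\to\bar C_1$ and $\bar C\to\bar C_2$, which commute with $\G[C]$. By simple transitivity, they induce $K$-rational definable homomorphisms $\alpha_1:T\to T_1$ and $\alpha_2:T\to T_2$. Also $\sigma$ induces an isomorphism $T_1\to T_2$. Let $t_0\in T_2$ be the $K$-rational element that sends $\bar w'$ to $\overline{\sigma w}$. We look for a $K$-rational $t\in T$ with
\begin{equation}\label{e:lang}
\alpha_2(t)-\sigma(\alpha_1(t))=t_0 .
\end{equation}

Use Lemma \ref{l:rat}(2) to identify $T$ and $T_1$ with powers of $\kk$. Transport the identification of $T_1$ to $T_2$ by $\sigma$, so that $T_1\to T_2$ becomes $\sigma$ in each coordinate. Choose $\epsilon\in K$ of value $\gamma$, and identify $\kk_{r_j}$ with $\kk$ using $\sigma^j\epsilon$. Then $\alpha_1,\alpha_2$ and the maps $\pi_1,\pi_2$ of Lemma \ref{l:group} are matrices over $S_K=k_K[\phi^{\pm1}]$.

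The twisted Laurent ring $R=k_K[\phi^{\pm1},\sigma^{\pm1}]$ is a noetherian domain, so it has a skew field of fractions $\mathcal D$. Over $R$ we have $\pi_2\sigma=\sigma\pi_1$. Put $\Lambda=\alpha_2-\sigma\alpha_1$. The rows of $\pi_1\alpha_1$ give the displacements of $z_0,\dots,z_{n-1}$, and the rows of $\pi_2\alpha_2$ give those of $z_1,\dots,z_n$. So they are the first $n$ and the last $n$ rows of one matrix $M$ over $S_K$. Hence
$$\pi_2\Lambda=\Lambda_0M,\qquad\text{where }\Lambda_0(u_0,\dots,u_n)=(u_{j+1}-\sigma u_j)_{j<n}.$$
We let matrices act on columns over $\mathcal D$. Then $\Lambda_0$ has rank $n$, and its kernel is spanned by $(1,\sigma,\dots,\sigma^n)$. The rows of $M$ with index $j\ne i$ form the square matrix of $\pi$. Since $\pi$ has finite kernel, this matrix kills no non-zero column over $S_K$. So it is invertible over the skew field of fractions of $S_K$, and hence over $\mathcal D$.

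In the transcendental case, $M$ is therefore invertible. In the algebraic case, $M$ has $n$ columns and rank $n$. Its $n+1$ rows satisfy a non-trivial relation $\sum A_jM_j=0$ with $A_j\in S_K$. Since $\sum A_j\sigma^j\ne0$ in $R$, the image of $M$ does not contain $(1,\sigma,\dots,\sigma^n)$. So in both cases $\Lambda_0M$ has rank $n$, and so does $\Lambda$.

Clearing denominators in a right inverse of $\Lambda$, we get a matrix $\Lambda'$ over $R$ and a non-zero $A\in R$ with $\Lambda\Lambda'=A\cdot\mathrm{Id}$. By Axiom 2, $A$ is surjective on $k_K$. So \eqref{e:lang} has a solution $t$ with coordinates in $k_K$.

The class $t\bar z\subseteq C$ is $K$-rational. By Lemma \ref{l:comp} it projects onto the open polydisc determined by $\hat z$ and $\pi(t)$, and this polydisc has a $K$-point. By Lemma \ref{l:rat}(1), the class contains some $z^*\in\Phi(K)$. By \eqref{e:lang},
$$\bar w'^*=\alpha_2(t)\,\bar w'=\sigma(\alpha_1(t))\,\overline{\sigma w}=\overline{\sigma w^*}.$$
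So $\sigma w^*\sim_{r'}w'^*$ for some $r'$ with $r_j'>\sigma^j\gamma$ for all $j$. Thus $\mu(z^*)\ge\min_j\sigma^{-j}r'_j>\gamma$.

\medskip\noindent\textbf{\underline{Step V: Termination.}}
Call $z\in\Phi(K)$ \textit{special} if $\hat z=\widehat{\bs(b)}$ for some $b\in B\cap K$ with $P(b)=0$ and some $i$ that is dominant for some $r$.

First, for each $z\in\Phi(K)$ there is a special $z^*$ with $\mu(z^*)\ge\mu(z)$. Let $\gamma=\mu(z)$ and $r=\bs(\gamma)$, and let $i$ be dominant for $r$. We have $v(z_{j+1}-\sigma z_j)\ge\sigma^{j+1}\gamma$ for $j<n$. By induction on $j$, the point $(z_0,\dots,z_n)$ of $Z$ lies in $D(\bs(z_0),r)$. Lemma \ref{l:cell}(3) gives $b\in K$ with $P(b)=0$ and $v(b-z_0)\ge\gamma$; if $P=0$, take $b=z_0$. By Lemmas \ref{l:comp} and \ref{l:rat}(1), the $\sim_{\hat r}$-class of $z$ has a $K$-point $z^*$ above $\widehat{\bs(b)}$. By \eqref{e:funct}, at the radius $(\sigma\gamma,\dots,\sigma^n\gamma)$ we have
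$$\sigma w^*\sim\sigma w\sim w'\sim w'^*.$$
So $\mu(z^*)\ge\gamma$.

Second, $\mu$ takes only finitely many values on special points. By Lemma \ref{l:cell}, the tuples $(b_0,\dots,b_{n+1})$ with $(b_0,\dots,b_n)\in Z$ and $(b_1,\dots,b_{n+1})\in\sigma Z$ form finitely many orbits. Given such a tuple and a dominant $i$, only finitely many points of $\Phi$ lie above $(b_j)_{j\ne i}$, and only finitely many points of $\sigma\Phi$ lie above $(b_{j+1})_{j\ne i}$, where $j$ ranges over $0,\dots,n$. So the pairs $(z,\sigma z)$ with $z$ special lie in finitely many orbits. The relations $\sim_r$ are $\G$-invariant, so $\mu(z)$ depends only on the orbit of $(\sigma w,w')$.

Choose a special $z$ with $\mu(z)$ maximal. Step IV, followed by the first part of this step, gives a special point with a larger value of $\mu$. This contradiction proves \eqref{e:goal}.
\end{proof}

\section{Example and Counter-example}
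\begin{example}\label{ex:hahn}
Let $k$ be a difference field satisfying Axiom 2, for instance a model of ACFA of any characteristic. Let $\Gamma$ be a $p$-divisible ordered abelian group with any order-preserving automorphism. Equip the Hahn field $k((t^\Gamma))$ with
$$\sigma\Big(\sum a_\gamma t^\gamma\Big)=\sum\sigma(a_\gamma)t^{\sigma\gamma}.$$
It is $\sigma$-henselian by Proposition \ref{p:max}. Examples in mixed characteristic are built in the proof of Theorem \ref{t:mc}.
\end{example}

The next example shows that the hypothesis on wild ramification cannot be dropped. It is an isometric version of the twisted Artin--Schreier examples of \cite{DHr}.

\begin{example}\label{ex:no}
Let $k\models\mathrm{ACFA}$ have characteristic $p>1$, and let $K=k((t^\Q))$ with $\sigma$ acting trivially on $\Q$. The fixed field of $k$ is pseudofinite. So it contains an element $c$ that is not of the form $y^p-y$ with $y$ fixed. The elements $t^{-1}$ and $t^{-1}+c$ are fixed by $\sigma$, and $\rv\,Q(t^{-1})=\rv\,Q(t^{-1}+c)$ for all $Q\in\mathbb F_p[X]$. Hence they satisfy the same formulas without field quantifiers. The formula
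$$\exists y\,(y^p-y=x\wedge\sigma y=y)$$
holds of $t^{-1}$, with $y=\sum_{j\ge1}t^{-1/p^j}$. It fails for $t^{-1}+c$, since the difference of two witnesses would be a fixed root in $k$ of $Y^p-Y=c$. So field quantifiers cannot be eliminated completely.
\end{example}

\section{Embedding Theorem}
\begin{thm}[Embedding Theorem]\label{t:emb}
Let $L$ and $K$ be $\sigma$-henselian, with $K$ $|L|^+$-saturated. Let $E$ be a common valued difference subfield with no wild ramification. Then every embedding $\psi:RV_L\to RV_K$ over $RV_E$ is induced by an embedding $L\to K$ over $E$.
\end{thm}
\begin{proof}
Consider the embeddings $f:E'\to K$ over $E$ that are compatible with $\psi$, where $E'$ is a relatively algebraically closed difference subfield of $L$. By Proposition \ref{p:main}, there is one with $E'=E^\alg\cap L$. By Zorn's lemma there is a maximal one. Identify its domain $E'$ with its image. By Remark \ref{r:ax}, $E'$ has no wild ramification.

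If $E'\ne L$, then Lemma \ref{l:cell} gives an element $a\in L\setminus E'$ that is good over $E'$. Proposition \ref{p:main} extends $f$ to $E'\langle a\rangle^\alg\cap L$, contradicting maximality.
\end{proof}

Let $K$ and $K'$ be $\sigma$-henselian. Adapting the terminology of \cite{Pal}, we call a pair $(f,\psi)$ an \textit{admissible isomorphism} if:
\begin{enumerate}
\item $f:E\to E'$ is an isomorphism between valued difference subfields of $K$ and $K'$ that have no wild ramification;
\item $\psi$ is a partial elementary map from $RV_K$ to $RV_{K'}$ that extends the map induced by $f$.
\end{enumerate}

\begin{cor}\label{c:elem}
Every admissible isomorphism is a partial elementary map from $K$ to $K'$.
\end{cor}
\begin{proof}
Let $\kappa$ be an infinite cardinal bounding the sizes of the domains. We may assume that $K$ and $K'$ are $\kappa^+$-saturated. Given an element of any sort of $K$, choose $L\preccurlyeq K$ of size at most $\kappa$ that contains it and the domains of $f$ and $\psi$. Extend $\psi$ to an elementary embedding $RV_L\to RV_{K'}$. Theorem \ref{t:emb} extends $(f,\psi)$ to an admissible isomorphism defined on $L$. By symmetry, the admissible isomorphisms of size at most $\kappa$ form a back-and-forth system.
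\end{proof}

\section{Completeness and Quantifier Elimination Relative to $RV$}
We write $\preccurlyeq_\exists$ for ``is existentially closed in''.

\begin{thm}\label{t:ake}
Let $K$ and $K'$ be $\sigma$-henselian valued difference fields.
\begin{enumerate}
\item If both have equal characteristic, then $K\equiv K'$ if and only if $RV_K\equiv RV_{K'}$.
\item If $E$ is a common valued difference subfield with no wild ramification, then $K\equiv_EK'$ if and only if $RV_K\equiv_{RV_E}RV_{K'}$.
\item If $K\subseteq K'$, then $K\preccurlyeq K'$ if and only if $RV_K\preccurlyeq RV_{K'}$. The same holds for $\preccurlyeq_\exists$.
\end{enumerate}
\end{thm}
\begin{proof}
The ``only if'' directions are clear. Part (2) follows from Corollary \ref{c:elem}. For (1), take for $E$ the prime field, which is trivially valued. For the first half of (3), take $E=K$. If $RV_K\preccurlyeq_\exists RV_{K'}$, then $RV_{K'}$ embeds over $RV_K$ into $RV_{K^*}$, for a sufficiently saturated $K^*\succcurlyeq K$. Theorem \ref{t:emb} then embeds $K'$ into $K^*$ over $K$.
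\end{proof}

Since Axioms 1--3 are recursive, we obtain:

\begin{cor}\label{c:dec}
A $\sigma$-henselian $K$ of equal characteristic is decidable if and only if $RV_K$ is.
\end{cor}

\begin{thm}\label{t:qe}
Let $x$ be a tuple of field variables and $\zeta$ a tuple of variables of the other sorts. Modulo Axioms 1--3, every formula in $x,\zeta$ is equivalent to a finite disjunction of formulas
$$\exists y_1\dots\exists y_m\Big(\bigwedge_{j=1}^m\big(Q_j(x,y_j)=0\ \wedge\ Q_j(x,Y)\text{ is not the zero polynomial}\big)\ \wedge\ \theta(x,y,\zeta)\Big),$$
where $Q_j\in\Z[\sigma^lx:l\in\Z][Y]$ and $\theta$ has no field quantifiers. In residue characteristic zero one can take $m=0$.
\end{thm}
\begin{proof}
The formulas of this shape are closed under conjunction, up to equivalence. Suppose that each one true of $(a,\zeta)$ in $K$ is true of $(a',\zeta')$ in $K'$. By compactness, it suffices to show that the two tuples then have the same type. We may assume that $K'$ is $\aleph_1$-saturated.

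Let $E$ be the relative algebraic closure in $K$ of the difference field generated by $a$. It is countable and has no wild ramification. By saturation there is a map $f:E\to K'$ with $f(a)=a'$ which, together with $\zeta\mapsto\zeta'$, preserves all formulas without field quantifiers. This gives an admissible isomorphism, and Corollary \ref{c:elem} applies. If $p=1$, we can take for $E$ the difference field generated by $a$, and no $y_j$ is needed.
\end{proof}

For fixed $x$, the variables $y_j$ range over finite sets. So $RV_K$ is stably embedded in $K$ and carries no further induced structure.

\section{Completeness Relative to $(k,\Gamma)$ and Model Companions}
We say that $RV_K$ \textit{splits} if $RV_K\to\Gamma_K$ has a homomorphic section that commutes with $\sigma$. Then $RV_K\cong k_K^\times\times\Gamma_K$ is interpretable, uniformly, in the pair $(k_K,\Gamma_K)$. This holds for the Hahn fields of Example \ref{ex:hahn}. Theorem \ref{t:ake} and Corollary \ref{c:dec} now give:

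\begin{thm}
Let $K$ and $K'$ be $\sigma$-henselian of equal characteristic, and suppose that $RV_K$ and $RV_{K'}$ split. Then $K\equiv K'$ if and only if $k_K\equiv k_{K'}$ as difference fields and $\Gamma_K\equiv\Gamma_{K'}$ as ordered difference groups. Moreover, $K$ is decidable if and only if $k_K$ and $\Gamma_K$ are.
\end{thm}

Equivariant sections are studied in \cite[Section 11]{Pal} and in \cite{DGM}. For algebraically closed $K$ with existentially closed residue field, we do not have to assume that one exists.

\begin{prop}\label{p:acfa}
Let $K$ and $K'$ be algebraically closed and $\sigma$-henselian, with residue fields that are models of $\mathrm{ACFA}$. Let $E$ be a common algebraically closed valued difference subfield. If $\Gamma_K\equiv_{\Gamma_E}\Gamma_{K'}$, then $K\equiv_EK'$.
\end{prop}
\begin{proof}
We may assume that $K$ and $K'$ are saturated, of the same cardinality greater than $|E|$. Every non-zero $\tau\in\Z[\sigma]$ acts surjectively on $k_K^\times$, since $k_K$ is existentially closed. By saturation, $\tau$ is also surjective on $\Hom(\Q,k_K^\times)$. So this is a divisible, hence injective, module over the principal ideal domain $\Q[\sigma^{\pm1}]$. We draw two consequences, which hold for $K'$ as well.

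First, since $k_K^\times$ and $\Gamma_K$ are divisible, the sequence
$$0\to\Hom(\Q,k_K^\times)\to\Hom(\Q,RV_K)\to\Gamma_K\to0$$
is exact. By injectivity it splits. Evaluating at $1$, we see that $RV_K$ splits.

Second, every equivariant homomorphism $\eta:\Gamma_E\to k_K^\times$ extends equivariantly to $\Gamma_K$. Indeed, it lifts to $\Hom(\Q,k_K^\times)$ by $\gamma\mapsto(q\mapsto\eta(q\gamma))$, and the lift extends.

Since $k_E$ is algebraically closed, $k_K\equiv_{k_E}k_{K'}$ \cite{CH}. By saturation there are isomorphisms $k_K\to k_{K'}$ over $k_E$ and $\Gamma_K\to\Gamma_{K'}$ over $\Gamma_E$. With the splittings, they give an isomorphism $\psi_0:RV_K\to RV_{K'}$. On $RV_E$, the map $\zeta\mapsto\zeta/\psi_0(\zeta)$ factors through an equivariant homomorphism $\eta:\Gamma_E\to k_{K'}^\times$. Extend $\eta$ to $\Gamma_{K'}$. Then $\zeta\mapsto\eta(v\psi_0\zeta)\,\psi_0(\zeta)$ is an isomorphism $RV_K\to RV_{K'}$ over $RV_E$. Apply Theorem \ref{t:ake}(2).
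\end{proof}

Let $\rho$ be a positive element of an ordered field. Let $\VDF_\rho$ be the theory of valued difference fields, of any characteristic, whose value group is an ordered $\Z[\rho^{\pm1}]$-module on which $\sigma$ acts as $\rho$. Mixed characteristic occurs exactly when $\rho=1$. Let $\VDF^*_\rho$ say in addition that:
\begin{itemize}
\item $K$ is algebraically closed and satisfies Axiom 3;
\item $k_K\models\mathrm{ACFA}$;
\item $\Gamma_K$ is a non-zero ordered vector space over $\Q(\rho)$.
\end{itemize}
The last condition is the theory $MODDAG_\rho$ of \cite[Section 2]{Pal}, which is complete and eliminates quantifiers. The models of $\VDF_\rho^*$ are $\sigma$-henselian.

\begin{thm}\label{t:mc}
$\VDF^*_\rho$ is the model companion of $\VDF_\rho$. Any two of its models are elementarily equivalent over every common algebraically closed valued difference subfield. If $\{\tau\in\Z[X]:\tau(\rho)>0\}$ is recursive, then $\VDF^*_\rho$ is decidable.
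\end{thm}
\begin{proof}
The second statement follows from Proposition \ref{p:acfa}, and it implies model completeness.

Let $E\models\VDF_\rho$. We embed $E$ in a model of $\VDF_\rho^*$. The extensions of $v$ to $E^\alg$ are conjugate, so $\sigma$ extends to a valued field automorphism of $E^\alg$. We may thus assume $E=E^\alg$. Embed $k_E$ in some $k'\models\mathrm{ACFA}$, and $\Gamma_E$ in some $\Gamma'\models MODDAG_\rho$. Let $N\supseteq E$ be a maximal algebraically closed valued field with residue field $k'$ and value group $\Gamma'$.

Choose a tuple $t$ in $N$ whose values form a $\Q$-basis of $\Gamma'/\Gamma_E$, and a tuple $u$ whose residues form a transcendence basis of $k'/k_E$. Choose $t',u'$ with $v(t')=\sigma v(t)$ and $\bar u'=\sigma\bar u$. Then $\sigma|_E$ extends to a valued field isomorphism $E(t,u)\to E(t',u')$, and from there to the algebraic closures. After composing with an element of the decomposition group, we may assume that it induces the given automorphism of $k'$. It also induces the given automorphism of $\Gamma'$. Now $N$ is a maximal immediate extension of both algebraic closures. By Kaplansky's uniqueness theorem \cite{Ka}, the isomorphism extends to an automorphism of $N$. With this automorphism, $N\models\VDF_\rho^*$ by Proposition \ref{p:max}.

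Finally, by the second statement, each completion is axiomatized over $\VDF^*_\rho$ by sentences of two kinds. The first kind gives the characteristics of $K$ and $k_K$. The second gives the isomorphism types, with $v$ and $\sigma$, of the finite Galois extensions of the prime field. Every such finite extension that satisfies $\VDF_\rho$ embeds in a model. So the consistent finite conjunctions of these sentences can be enumerated. Under the hypothesis on $\rho$, the theory is recursively axiomatized. Hence both its consequences and the sentences consistent with it are recursively enumerable, and it is decidable.
\end{proof}

\begin{cor}
In positive characteristic and in mixed characteristic, the theory of valued fields with an isometric automorphism has a decidable model companion.
\end{cor}

\end{document}
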